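\documentclass[reqno]{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A sieve-free proof of a zero-density estimate]{A sieve-free proof of Bellotti's zero-density estimate for $\zeta(s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, zero-density estimate, prime number theorem}
\subjclass[2020]{11M06, 11M26, 11N05}

\begin{document}

\begin{abstract}
We give a short proof of Bellotti's estimate for the number of zeros of $\zeta(s)$ near the Korobov--Vinogradov zero-free region. More precisely, we show that $N(\sigma,T)\le e^{CK}$ for $\sigma\ge 1-K(\log T)^{-2/3}(\log\log T)^{-1/3}$, uniformly for $1\le K\le\log\log T$. The proof uses neither sieve estimates nor power sums. It works with the Taylor coefficients of a quotient of two shifts of $\zeta$, and its only deep input is the classical upper bound for $\zeta$ near the $1$-line.
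\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This article gives a simple proof of a zero-density estimate of Bellotti \cite{Bel25} for the Riemann zeta function. Counting zeros with multiplicity, write
\[
N(\sigma,T)=\#\{\rho=\beta+i\gamma:\ \zeta(\rho)=0,\ \beta>\sigma,\ 0<\gamma<T\},
\]
and put $L(t)=(\log t)^{2/3}(\log\log t)^{1/3}$ for $t\ge3$. Korobov and Vinogradov showed that, for suitable constants $A_0>0$ and $t_0\ge3$,
\begin{equation}\label{eq:zfr}
\zeta(\sigma+it)\neq0\qquad\text{for}\quad \sigma\ge1-\frac{A_0}{L(|t|)},\quad |t|\ge t_0.
\end{equation}
One may take $A_0=1/57.54$ and $t_0=3$ \cite{For02b}. Just outside this region, estimates of Hal\'asz--Tur\'an type (\cite{HT69}, \cite[Ch.~12]{Mon71}) bound $N(\sigma,T)$ by a power of $\log T$. The main theorem of \cite{Bel25} is the following much stronger statement.

\begin{theorem}[\cite{Bel25}, Th.~1.1]\label{thm:main}
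Let $\alpha<1$ and $0<K(T)\ll(\log\log T)^\alpha$. There is an effectively computable $B>0$ such that, for large $T$ and all $\sigma\ge1-K(T)/L(T)$,
\[
N(\sigma,T)\ll\exp\bigl(B(\log\log T)^\alpha\bigr)K(T)=o(\log T).
\]
\end{theorem}

As in the original proof, $B$ depends on the constant implied in the hypothesis on $K(T)$. We obtain Theorem \ref{thm:main} from a uniform bound.

\begin{theorem}\label{thm:uniform}
There are effectively computable absolute constants $C$ and $T_0$ such that, for $T\ge T_0$ and $1\le K\le\log\log T$,
\[
N\Bigl(1-\frac{K}{L(T)},\,T\Bigr)\le e^{CK}.
\]
\end{theorem}

For fixed $K$ this gives $N(\sigma,T)=O(1)$, which is \cite[Th.~1.2]{Bel25}.

\begin{remark}
We do not optimize $C$, and we do not recover the numerical exponents stated separately for fixed $K$ in \cite[Th.~1.3 and Cor.~1.4]{Bel25}.
\end{remark}

The proof in \cite{Bel25} follows the sieve approach to log-free density estimates, as in Jutila \cite{Jut77}. It uses two systems of Barban--Vehov weights and mean-square estimates for them. It then treats the off-diagonal terms of the Hal\'asz--Montgomery inequality in three ranges, by partial summation and by the exponential sum bounds of Vinogradov and van der Corput. Finally, it counts zeros in small disks using Landau's lemma and the upper bound for $\zeta$ near the $1$-line.

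We show that the two tools of that final step suffice for the whole theorem. With $\delta=K/L(T)$, we work throughout with
\[
G(s)=\frac{\zeta(s)}{\zeta(s+64\delta)}.
\]
This function vanishes at the zeros to be counted, and its Dirichlet coefficients majorize those of $1/G$. Near the $1$-line and away from its pole it is bounded by $e^{O(K)}$, with no logarithmic factor. By the Schwarz lemma, a zero of $G$ forces the Taylor coefficients of $1/G$ at a nearby point to be large. By the Cauchy--Schwarz inequality, they cannot be large at many well-spaced points.

Several of these ideas have earlier sources. Our use of the Cauchy--Schwarz inequality is Hal\'asz's \cite{HT69,Mon71}, and the reduction to well-spaced zeros is the standard one, also used in \cite{Bel25}. The detection of zeros by high derivatives to the right of the $1$-line comes from Tur\'an's method; see Gallagher \cite{Gal70} and Soundararajan--Thorner \cite{ST19}, where it is combined with a power sum inequality and a sieve. Our truncation of $1/G$ is a power series version of Carlson's mollifier \cite[Ch.~IX]{Tit86}. Values of an $L$-function at horizontally shifted points are compared zero by zero in \cite{Lag05,GS18}, and quotients of shifted zeta functions and their coefficients are studied for a different purpose in \cite{Suz12}. We are not aware of an earlier use of such a quotient in place of sieve weights in a density estimate. We also note that OpenAI \cite{OAI26} has announced the zero-free half-plane $\Re s>7/8$. That far deeper result implies all the theorems stated here, and we use no part of it.

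The application in \cite{Bel25} concerns $\psi(x)=\sum_{p^k\le x}\log p$. For any $A_0$ admissible in \eqref{eq:zfr}, define
\begin{equation}\label{eq:omega}
\omega(x)=\min_{t\ge3}\Bigl\{\frac{A_0\log x}{L(t)}+\log t\Bigr\}\asymp\frac{(\log x)^{3/5}}{(\log\log x)^{1/5}}.
\end{equation}
Ingham \cite{Ing32} proved that $\psi(x)-x\ll x\exp(-c\,\omega(x))$ for every $c<1/2$, and Pintz \cite{Pin80} reached every $c<1$. Johnston \cite{Joh24} and Broucke \cite{Bro25} reduced the remaining loss, and Bellotti removed it. For completeness we include the short deduction of her result from Theorem \ref{thm:uniform}.

\begin{theorem}[\cite{Bel25}, Th.~1.5]\label{thm:pnt}
For large $x$ we have $\psi(x)-x\ll x\exp(-\omega(x))$.
\end{theorem}

\section{Background}\label{sec:background}
Until the end of the proof of Theorem \ref{thm:uniform}, all implied constants are absolute and effective, and $T$ exceeds a sufficiently large effective absolute constant.

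\subsection{Zeros and bounds for $\zeta$}
We need the Korobov--Vinogradov bound in the form due to Richert. The numerical values, which are Ford's, play no role.

\begin{proposition}[\cite{For02a}, Th.~1]\label{prop:richert}
If $1/2\le\sigma\le1$ and $|t|\ge3$, then
\[
|\zeta(\sigma+it)|\le76.2\,|t|^{4.45(1-\sigma)^{3/2}}(\log|t|)^{2/3}.
\]
\end{proposition}

We also use the elementary bounds
\begin{equation}\label{eq:elementary}
\zeta(\sigma+it)\ll\log|t|\quad(1\le\sigma\le2,\ |t|\ge3),\qquad
\frac1u<\zeta(1+u)<1+\frac1u\quad(u>0)
\end{equation}
(see \cite[Th.~3.5]{Tit86} for the first), and the fact that every non-trivial zero has $\beta<1$ and $|\gamma|>14$. The next lemma is Landau's \cite[\S3.9]{Tit86}, and we recall its proof.

\begin{lemma}\label{lem:landau}
Let $f$ be holomorphic on $|s-s_0|\le r$, with $f(s_0)\ne0$ and $|f(s)|\le e^M|f(s_0)|$ there. Then on $|s-s_0|\le r/4$ we have
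\[
f(s)=e^{\phi(s)}\prod_\rho(s-\rho),\qquad \phi'(s)\ll M/r,
\]
where $\phi$ is holomorphic and $\rho$ runs over the zeros of $f$ with $|\rho-s_0|\le r/2$.
\end{lemma}

\begin{proof}
Put $F(s)=f(s)/\prod_\rho(s-\rho)$. On $|s-s_0|=r$ we have $|s-\rho|\ge|s_0-\rho|$, so $|F(s)|\le e^M|F(s_0)|$ on this circle and hence inside it. On $|s-s_0|\le r/2$ the function $F$ has no zeros, so $F=e^\phi$ with $\Re(\phi(s)-\phi(s_0))\le M$. The Borel--Carath\'eodory inequality gives the bound for $\phi'$.
\end{proof}

\subsection{Weights}
Fix $1\le K\le\log\log T$, and set
\[
\delta=\frac{K}{L(T)},\qquad G(s)=\frac{\zeta(s)}{\zeta(s+64\delta)}.
\]
In the half-plane $\Re s>1-64\delta$, the function $G$ is holomorphic except at $s=1$. It has the same zeros there as $\zeta$, with the same multiplicities. For $\Re s>1$ write
\[
G(s)=\sum_{n\ge1}\frac{g(n)}{n^s},\qquad \frac1{G(s)}=\sum_{n\ge1}\frac{h(n)}{n^s}.
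\]
The numbers $g(n)$ will be our weights.

\begin{lemma}\label{lem:weights}
We have $|h(n)|\le g(n)$ for all $n$, and $G(1+\delta/2)\le200$.
\end{lemma}

\begin{proof}
Both $g$ and $h$ are multiplicative. With $q=p^{-64\delta}$, the Euler factors of $G$ and $1/G$ at a prime $p$ are
\[
\frac{1-qp^{-s}}{1-p^{-s}}=1+(1-q)\sum_{\nu\ge1}\frac1{p^{\nu s}},\qquad
\frac{1-p^{-s}}{1-qp^{-s}}=1-(1-q)\sum_{\nu\ge1}\frac{q^{\nu-1}}{p^{\nu s}}.
\]
Since $0<q<1$, the first claim follows. By \eqref{eq:elementary}, $G(1+\delta/2)\le(3/\delta)\cdot65\delta<200$.
\end{proof}

For real $t$, we rescale $G$ around the point $1+\delta+it$ by setting
\[
G_t(z)=G(1+\delta+it-\delta z).
\]

\begin{lemma}\label{lem:bounded}
There is an effective absolute constant $C_1\ge6$ with the following property. If $40\delta\le|t|\le2T$, then $G_t$ is holomorphic on $|z|\le32$ and satisfies there
\[
|G_t(z)|\le Q:=e^{C_1K}.
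\]
\end{lemma}

\begin{proof}
Let $\eta=(\log\log T)/L(T)$, so that $1/\log T\le\delta\le\eta$ and $\eta^{3/2}\log T=\log\log T$. We apply Lemma \ref{lem:landau} with
\[
f(s)=(s-1)\zeta(s),\qquad s_0=1+\delta+it,\qquad r=400\eta.
\]
On $|s-s_0|\le r$ we have $|f(s)|\le(1+|t|)(\log T)^{O(1)}$. This follows from Proposition \ref{prop:richert} and \eqref{eq:elementary} if $|\Im s|\ge3$, and from the fact that $f$ is entire otherwise. At the center,
\[
|f(s_0)|\ge\frac{|\delta+it|}{\zeta(1+\delta)}\gg\delta^2(1+|t|).
\]
We may therefore take $M\ll\log\log T$, which gives $\phi'\ll L(T)$.

Now let $|s-s_0|\le32\delta$. Then $|s-1|\ge8\delta$ and $\Re s\ge1-31\delta$, so $G$ is holomorphic at $s$. Both $s$ and $s+64\delta$ lie within $96\delta\le r/4$ of $s_0$, and hence
\[
G(s)=\frac{s-1+64\delta}{s-1}\cdot e^{\phi(s)-\phi(s+64\delta)}\cdot\prod_\rho\frac{s-\rho}{s+64\delta-\rho}.
\]
The first factor has modulus at most $9$. The second has modulus $e^{O(\delta L(T))}=e^{O(K)}$. Every factor of the product has modulus less than $1$, because $\beta<1$ implies
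\[
|s+64\delta-\rho|^2-|s-\rho|^2=128\delta\,(\Re s+32\delta-\beta)>0.\qedhere
\]
\end{proof}

Note that $Q\ge e^6>200$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:uniform}}\label{sec:proof}
Consider the zeros counted by $N(1-\delta,T)$; we may assume that there is at least one. Let $\gamma_1$ be the least of their ordinates. Having chosen $\gamma_j$, let $\gamma_{j+1}$ be the least of their ordinates that is at least $\gamma_j+40\delta$, if there is one. This selects zeros $\beta_j+i\gamma_j$, $1\le j\le J$, with
\begin{equation}\label{eq:spacing}
40\delta\le\gamma_j\le T,\qquad 40\delta\le|\gamma_j-\gamma_l|\le T\quad(j\ne l).
\end{equation}

Each zero counted by $N(1-\delta,T)$ has its ordinate in some interval $[\gamma_j,\gamma_j+40\delta)$. With $t=\gamma_j+20\delta$, it gives a zero of $G_t$ with $1<\Re z<2$ and $|\Im z|\le20$, so $|z|\le21$. Lemma \ref{lem:weights} shows that $|G_t(0)|^{-1}\le G(1+\delta/2)\le Q$. By Lemma \ref{lem:bounded} and Jensen's formula, $G_t$ has at most $\log(Q^2)/\log(32/21)\le5\log Q$ zeros in $|z|\le21$. Hence
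\begin{equation}\label{eq:NJ}
N(1-\delta,T)\le5J\log Q.
\end{equation}

\subsection{Estimate for $J$}
For real $t$ and $|z|<1$, write
\[
G_t(z)=\sum_{k\ge0}a_k(t)z^k,\qquad\frac1{G_t(z)}=\sum_{k\ge0}b_k(t)z^k.
\]
We bound the coefficients $b_k(\gamma_j)$ from below and from above.

\subsubsection{Lower bound}
This is the step that detects the zero $\beta_j+i\gamma_j$.

\begin{lemma}\label{lem:lower}
For every $j\le J$ and every integer $m\ge1$,
\[
2^m\le1+Q\sum_{0\le k<m}4^k|b_k(\gamma_j)|.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounded}, the function
\[
F(z)=1-G_{\gamma_j}(z)\sum_{0\le k<m}b_k(\gamma_j)z^k
\]
is holomorphic on $|z|\le4$. It vanishes to order at least $m$ at $0$, and it equals $1$ at the point $z_j=(1+\delta-\beta_j)/\delta\in(1,2)$. The maximum principle for $F(z)/z^m$ gives
\[
2^{-m}\le\frac{|F(z_j)|}{z_j^m}\le4^{-m}\max_{|z|=4}|F(z)|\le4^{-m}\Bigl(1+Q\sum_{0\le k<m}4^k|b_k(\gamma_j)|\Bigr).\qedhere
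\]
\end{proof}

\subsubsection{Upper bound}
The only property of the $\gamma_j$ needed here is \eqref{eq:spacing}.

\begin{lemma}\label{lem:upper}
If $k\ge0$ and $64^k\le J$, then
\[
\frac1J\sum_{j\le J}4^k|b_k(\gamma_j)|\le2Q.
\]
\end{lemma}

\begin{proof}
Put $w(n)=(\delta\log n)^k/(k!\,n^{1+\delta})\ge0$, with the convention $0^0=1$. Expanding $n^{\delta z}$ in the absolutely convergent Dirichlet series for $G_t(z)$ and $1/G_t(z)$, we find
\[
a_k(t)=\sum_ng(n)w(n)n^{-it},\qquad b_k(t)=\sum_nh(n)w(n)n^{-it}.
\]
In particular the Taylor coefficients of $G_0$ are non-negative, so Lemma \ref{lem:weights} gives
\begin{equation}\label{eq:diag}
a_k(0)\le2^kG_0(1/2)=2^kG(1+\delta/2)\le2^kQ.
\end{equation}
By \eqref{eq:spacing}, Lemma \ref{lem:bounded} and Cauchy's estimate,
\begin{equation}\label{eq:offdiag}
|a_k(\gamma_j-\gamma_l)|\le32^{-k}Q\qquad(j\ne l).
\end{equation}

Choose $\varepsilon_j$ of modulus $1$ with $\varepsilon_jb_k(\gamma_j)=|b_k(\gamma_j)|$, and let $S(n)=\sum_{j\le J}\varepsilon_jn^{-i\gamma_j}$. Since $|h(n)|\le g(n)$,
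\[
\sum_{j\le J}|b_k(\gamma_j)|=\sum_nh(n)w(n)S(n)\le\sum_ng(n)w(n)|S(n)|.
\]
The Cauchy--Schwarz inequality, \eqref{eq:diag} and \eqref{eq:offdiag} now yield
\begin{align*}
\Bigl(\sum_{j\le J}|b_k(\gamma_j)|\Bigr)^2
&\le a_k(0)\sum_ng(n)w(n)|S(n)|^2
=a_k(0)\sum_{j,l\le J}\varepsilon_j\overline{\varepsilon_l}\,a_k(\gamma_j-\gamma_l)\\
&\le2^kQ\bigl(2^kQJ+32^{-k}QJ^2\bigr)
=\frac{Q^2J^2}{16^k}\Bigl(\frac{64^k}{J}+1\Bigr).
\end{align*}
The last bracket is at most $2$, and the lemma follows.
\end{proof}

\subsection{Conclusion}
Let $m\ge1$ be the integer with $64^{m-1}\le J<64^m$. We average Lemma \ref{lem:lower} over $j$ and apply Lemma \ref{lem:upper} for each $k<m$. This gives
\[
2^m\le1+2mQ^2\le3mQ^2.
\]
As $m\le2\cdot2^{m/2}$, we obtain $2^{m/2}\le6Q^2\le Q^3$, and so $J<2^{6m}\le Q^{36}$. By \eqref{eq:NJ},
\[
N(1-\delta,T)\le5Q^{36}\log Q\le Q^{37}.
\]
This proves Theorem \ref{thm:uniform} with $C=37C_1$.

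To deduce Theorem \ref{thm:main}, suppose that $K(T)\le\kappa(\log\log T)^\alpha$. Since $\alpha<1$, we may take $K=\max(1,K(T))$ in Theorem \ref{thm:uniform} once $T$ is large. Thus
\[
N(\sigma,T)\le e^C\exp\bigl(C\kappa(\log\log T)^\alpha\bigr).
\]
If $K(T)\ge1/58$, this is the required bound with $B=C\kappa$. If $K(T)<1/58$, then $N(\sigma,T)=0$ by \eqref{eq:zfr}. Finally, $\exp(B(\log\log T)^\alpha)K(T)\le(\log T)^{o(1)}$ because $\alpha<1$, and this is $o(\log T)$. \qed

\section{Proof of Theorem \ref{thm:pnt}}\label{sec:pnt}
Implied constants may now depend on $A_0$ and $t_0$. Write $\omega=\omega(x)$ and $T=e^{2\omega}$. By the truncated explicit formula \cite[Ch.~17]{Dav00} and \eqref{eq:omega},
\[
\frac{|\psi(x)-x|}{x}\ll\sum_{0<\gamma<T}\frac{x^{\beta-1}}{\gamma}+\frac{(\log x)^2}{T}
\ll\sum_{0<\gamma<T}\frac{x^{\beta-1}}{\gamma}+e^{-\omega}.
\]
Taking $t=T^{1/4}$ in \eqref{eq:omega} shows that $A_0\log x/L(T^{1/4})\ge\omega/2$. Since $L(T)\le3L(T^{1/4})$ for large $T$, the constant $K=\max(1,12A_0)$ satisfies $x^{-K/L(T)}\le e^{-2\omega}$. As $\sum_{0<\gamma<T}1/\gamma\ll(\log T)^2$, the zeros with $\beta\le1-K/L(T)$ contribute $O(\omega^2e^{-2\omega})$.

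By Theorem \ref{thm:uniform}, only $O(1)$ zeros remain. For large $x$ they all have $\gamma\ge t_0$, because the finitely many zeros below that height have $\beta<1$. By \eqref{eq:zfr} and \eqref{eq:omega}, each of them contributes at most
\[
\exp\Bigl(-\frac{A_0\log x}{L(\gamma)}-\log\gamma\Bigr)\le e^{-\omega}.
\]
This proves the theorem. \qed

\end{document}
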